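# Infinitesimal isometries on elliptic surfaces with a sliding edge and a logarithmic hierarchy of thin shell theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thin shells around an elliptic surface whose edge slides on a rigid support. For all but finitely many $\alpha>0$, we prove that the $\Gamma$-limit of nonlinear elasticity at the energy scaling $h^2|\log h|^{-\alpha}$ is the linear bending energy, restricted to infinitesimal isometries of order greater than $3+4/\alpha$. Every integer order occurs on a spherical zone. Hence an infinite hierarchy of shell theories exists in this class, and from the fourth order on its thresholds are logarithmic.

**Keywords.** elliptic surfaces, shell theories, infinitesimal isometries, nonlinear elasticity, calculus of variations

**Mathematics Subject Classification.** 74K25, 74B20, 53A05

## 1. Introduction

The two dimensional model that describes a thin elastic body depends on how its energy scales with the thickness $h$. For plates, the models at the scalings $h^\beta$, $\beta\ge2$, were classified by Friesecke, James and Müller [9]. For general shells the limits are known when $\beta=2$ [8] and when $\beta\geq4$ [14].

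For the range in between, Lewicka and Pakzad [16] conjectured an infinite hierarchy of theories. In their picture, an infinitesimal isometry of order exactly $N$ ceases to be admissible when $\beta$ falls below $\beta_N=2+2/N$. Subsequent work has mainly identified surfaces on which the hierarchy collapses, because first order isometries can be matched to higher order ones. This happens for elliptic shells [15], for the developable shells of Hornung, Lewicka and Pakzad [10], and for classes of hyperbolic and mixed type shells [23, 4]. We know of no published derivation of a constraint of order higher than two for a shell.

This paper derives constraints of every order. We consider elliptic shells whose edge is required to stay on a given surface. This is the classical problem of sliding bendings [17, 21, 22], whose higher order version has been studied by geometers; see [11]. We find that for $N>3$ the isometries of order $N$ are lost exactly at the scaling
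$$
h^2|\log h|^{-\alpha_N},\qquad \alpha_N=\frac4{N-3}.\tag{1.1}
$$
In particular, nothing happens to them at $h^{\beta_N}$. For every integer $N\ge4$ we give a shell whose $\Gamma$-limit changes at $\alpha_N$.

The exponent has a simple explanation. At energy $h^2\varepsilon^2$ the displacements have size $\varepsilon$, and an isometry of order $N$ meets an obstruction of size $\varepsilon^{N+1}$. The shell can absorb an obstruction of size $r^4$ by crumpling a few discs of radius $r$, at the cost $h^2r^2|\log h|$. The relations $r^4=\varepsilon^{N+1}$ and $r^2|\log h|=\varepsilon^2$ give (1.1).

The proof has two main ingredients. The first is a rigidity estimate showing that no deformation does better. It rests on an $L^1$ stability lemma for the Monge–Ampère equation which assumes no convexity. The use of Gauss curvature and degree for logarithmic lower bounds goes back to Olbermann [19]. For flat sheets, such bounds were recently obtained by counting mollification scales by Conti and Dondl [6]; see also [24, 25] on the confinement problem. The perturbation of a gradient by a rotation, which we use in the lemma, is a device of Šverák and Kirchheim [12].

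The second ingredient matches a short map to an exact isometry with conical singularities. Smoothing ridges as in [7, 20] would lose a power of $h$, whereas a cone costs only a logarithm [18]. Our construction uses the corrugations of Nash and Kuiper [13, 5], short maps with a degenerating defect as in [3], and the pleated triangle of Burago and Zalgaller [2].

The support is essential, since the hierarchy collapses on free elliptic discs. We do not settle the conjecture of [16] for general free shells. Nor do we treat the critical values $\alpha=\alpha_N$, or locate the thresholds for orders $N\le3$.

Section 2 reduces the smooth sliding problem to finitely many equations. Section 3 studies the order of an infinitesimal isometry and gives the examples. The rigidity estimate is Theorem 4.1, and the matching result is Theorem 5.2. The $\Gamma$-limit is obtained in Theorems 6.1–6.3.

## 2. Elliptic surfaces with a sliding edge

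Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, let $f:\bar\Omega\to\mathbb R^3$ be a smooth embedding, and put $S=f(\Omega)$. We identify functions on $S$ and on $\Omega$. For a map $u$ we write $g_u=(\nabla u)^T\nabla u$. If $u$ is an immersion, $\vec n_u$ is its unit normal and $\Pi_u=\vec n_u\cdot\nabla^2u$. The subscript is dropped when $u=f$. The unit tangent to $\partial\Omega$ is $\tau$, and $\lesssim$, $\approx$ denote inequalities up to constants.

We abbreviate $\operatorname{curl}^T\operatorname{curl}$ to $\operatorname{cc}$. As in [10], we use the cancellation of third derivatives
$$
\operatorname{cc}\operatorname{sym}\big((\nabla u)^T\nabla v\big)=-\sum_{a=1}^3\operatorname{cof}\nabla^2u^a:\nabla^2v^a.\tag{2.1}
$$

The support is an embedded real analytic surface $\Sigma\supset\partial S$. Near $\partial S$ it is the regular zero set of an analytic function $F$, and we put $\vec l=\nabla F(f)$. Throughout the paper we assume:

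- **(H1)** The Gauss curvature $K$ is positive on $\bar S$.
- **(H2)** $\vec l\cdot\vec n\neq0$ on $\partial S$.
- **(H3)** No component of $\partial S$ is a geodesic of $\Sigma$.

A map $u$ is *sliding* if $u(\partial\Omega)\subset\Sigma$. The linearized problem is
$$
\mathcal LU:=2\operatorname{sym}\big((\nabla f)^T\nabla U\big)=B\ \text{ in }\Omega,\qquad \vec l\cdot U=b\ \text{ on }\partial\Omega.\tag{2.2}
$$
Let $\mathcal V$ be its kernel and $\pi$ the $L^2$ projection onto $\mathcal V$. For $1<p<2$ set
$$
\|U\|_\flat=\|U\|_{L^p(\Omega)}+\|U\|_{L^1(\partial\Omega)},\qquad \|B\|_\sharp=\|B\|_{L^p(\Omega)}+\|B_{\tau\tau}\|_{L^1(\partial\Omega)}.
$$

**Theorem 2.1.** *The space $\mathcal V$ is finite dimensional and consists of smooth fields. There is a finite dimensional space $\mathcal Z$ of smooth symmetric forms such that, for all $B$, $b$ and $\xi\in\mathcal V$, the problem*
$$
\mathcal LU=B+\kappa,\qquad \vec l\cdot U=b,\qquad\pi U=\xi,\qquad\kappa\in\mathcal Z
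$$
*has a unique solution $(U,\kappa)$. For $k\geq 2$ and $0<\gamma<1$,*
$$
|\kappa|+\|U\|_{C^{k,\gamma}}\lesssim\|B\|_{C^{k-1,\gamma}}+\|\operatorname{cc}B\|_{C^{k-2,\gamma}}+\|b\|_{C^{k,\gamma}}+|\xi|,\tag{2.3}
$$
$$
\|U\|_{W^{2,2}}\lesssim\|B\|_{W^{1,2}}+\|\operatorname{cc}B\|_{L^2}+\|b\|_{H^{3/2}}+|\xi|,\tag{2.4}
$$
$$
|\kappa|+\|U\|_\flat\lesssim\|B\|_\sharp+\|b\|_{L^1}+|\xi|.\tag{2.5}
$$

*Proof.* **1.** Put $U'=(\nabla f)^TU$ and $U_3=U\cdot\vec n$. Then $\mathcal LU=2(\operatorname{sym}\nabla U'-\Gamma U'-U_3\Pi)$, where $\Gamma$ denotes the Christoffel symbols. The trace of (2.2) determines $U_3$. The other two equations form a generalized Cauchy–Riemann system for $U'$ in isothermal coordinates of $\Pi$.

By (H2) and the $\tau\tau$ component of (2.2), the boundary condition is equivalent to
$$
2\partial_\tau U'_\tau+(\text{terms of order zero in }U')=B_{\tau\tau}+2b\,\Pi_{\tau\tau}/(\vec l\cdot\vec n).
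$$
Up to compact terms, this is the derivative of the Riemann–Hilbert condition prescribing $U'_\tau$, so the reduced problem is elliptic [22]. Its kernel is smooth and finite dimensional. It is solvable exactly when
$$
\int_\Omega\sigma:B+\int_{\partial\Omega}T\big(B_{\tau\tau}+2b\,\Pi_{\tau\tau}/(\vec l\cdot\vec n)\big)=0\tag{2.6}
$$
for all $(\sigma,T)$ in a finite dimensional space of smooth pairs with $\sigma:\Pi=0$. Choose $\mathcal Z$ in duality with these functionals of $B$.

The $W^{1,p}$ estimate for $U'$ requires boundary data in $W^{-1/p,p}(\partial\Omega)$. This space contains $L^1(\partial\Omega)$, because $p<2$. We recover $U_3$ from the trace equation in $\Omega$ and from $b$ on $\partial\Omega$. This gives (2.5).

**2.** Elliptic estimates also give (2.3) and (2.4) for $U'$, and with one derivative less for $U_3$. Extend $\vec l$ to a field transversal to $S$. The quantities $\partial_kf\cdot\partial_{ij}U$ are linear in $\nabla B$ and $\nabla U$. By (2.1), a solution of (2.2) therefore satisfies
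$$
\operatorname{cof}\Pi:\nabla^2(\vec l\cdot U)=-\tfrac12(\vec l\cdot\vec n)\operatorname{cc}B+(\text{terms linear in }U,\nabla U,\nabla B).
$$
Regularity for the Dirichlet problem restores the missing derivative. ∎

We write $\kappa=-\mathcal PB$ for the solution with $b=0$. By (2.1), (2.3) and the analytic inverse function theorem, for small $\xi\in\mathcal V$ and small $B\in C^{2,\gamma}$ there is a unique pair $(u,\kappa)$ near $(f,0)$ in $C^{2,\gamma}\times\mathcal Z$ such that
$$
g_u=g+B+\kappa,\qquad u\text{ is sliding},\qquad\pi(u-f)=\xi.\tag{2.7}
$$
For $B=0$ we denote it by $(u_\xi,\kappa(\xi))$. The *obstruction* $\kappa(\xi)=O(|\xi|^2)$ is analytic, and $u_\xi=f+\xi+O(|\xi|^2)$ in every $C^k$.

**Lemma 2.2.** *Let $u\in C^2(\bar\Omega)$ satisfy (2.7) with any $B$ and any $\kappa\in\mathcal Z$, and put $U=u-u_\xi$. If $|\xi|+\|U\|_\infty$ is small, then*
$$
|\kappa-\kappa(\xi)|+\|U\|_\flat\lesssim\|B\|_\sharp+\|g_U\|_\sharp,
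$$
$$
|\kappa-\kappa(\xi)+\mathcal PB|\lesssim\|g_U\|_\sharp+(|\xi|+\|U\|_\infty)\|U\|_\flat.
$$
*Moreover, $\|g_U\|_\sharp\lesssim\|U\|_{C^2}\|U\|_\flat$.*

*Proof.* Let $\tilde U$ have the same components $(U',U_3)$ relative to $f$ as $U$ has relative to $u_\xi$. Then
$$
\mathcal L\tilde U=B-g_U+\kappa-\kappa(\xi)+O(|\xi||U|),\qquad \vec l\cdot\tilde U=O\big((|\xi|+|U|)|U|\big),
$$
and $|\pi\tilde U|\lesssim|\xi|\|U\|_\flat$. The first two bounds follow from (2.5). The last follows from the Gagliardo–Nirenberg inequality in $\Omega$ and integration by parts on $\partial\Omega$. ∎

The next lemma says that compression at interior points produces every obstruction. By (2.6), $\mathcal P$ extends to measures supported in $\Omega$.

**Lemma 2.3.** *There are finitely many points $x_j\in\Omega$ and positive definite matrices $M_j$ such that $0$ is interior to the convex hull of the vectors $\mathcal P(M_j\delta_{x_j})$ in $\mathcal Z$.*

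*Proof.* Otherwise some nonzero pair in (2.6) has $\sigma\ge0$ everywhere. Since $\sigma:\Pi=0$ and $\Pi$ is definite, $\sigma=0$. Insert $B=\mathcal LU$ and $b=\vec l\cdot U$ in (2.6), with $U$ arbitrary. It follows that $\partial_\tau(T\partial_\tau f)$ is normal to $\Sigma$, so $T\partial_\tau f$ is parallel along the edge in $\Sigma$. By (H3), $T=0$, a contradiction. ∎

## 3. Spaces of infinitesimal isometries of higher order

We adapt the generalized isometries of [10] to the sliding condition, allowing real orders.

**Definition 3.1.** A field $V\in\mathcal V$ is an infinitesimal isometry of order $N\ge1$ if there are sliding maps $f+\varepsilon V+o(\varepsilon)$, with the remainder measured in $C^2$, whose metrics equal $g+O(\varepsilon^{N+1})$ uniformly as $\varepsilon\to0^+$. The supremum of such $N$ is denoted by $\operatorname{ord}V$.

By Lemma 2.2, $V$ is of order $N$ exactly when there are $\xi_\varepsilon\in\mathcal V$ with
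$$
\xi_\varepsilon=\varepsilon V+o(\varepsilon),\qquad\kappa(\xi_\varepsilon)=O(\varepsilon^{N+1}).\tag{3.1}
$$

**Proposition 3.2.** *If (3.1) holds along a sequence $\varepsilon\to0$, then $\operatorname{ord}V\geq N$. The function $\operatorname{ord}$ takes finitely many values, all in $\mathbb Q\cup\{\infty\}$.*

*Proof.* We may assume $V\ne0$ and $\kappa\not\equiv0$. By resolution of singularities [1, Section 4], a proper surjective analytic map $\varpi$ onto a neighbourhood of $0$ makes $|\xi|^2|\kappa(\xi)|^2$ locally a monomial times a nonvanishing function. Thus, in finitely many charts covering $\varpi^{-1}(0)$,
$$
\varpi(y)=y^a\,\vartheta(y),\qquad \vartheta(y)\neq0,\qquad|\kappa(\varpi(y))|\approx|y^b|,
$$
with multi-indices $a,b$.

Lift the sequence to points which, after extraction, lie in one closed orthant and converge to some $y^*$. By (3.1), some index $i$ with $y_i^*=0$ satisfies $b_i>0$ and $b_i\geq(N+1)a_i$. Indeed, otherwise $|y^b|/|y^a|^{N+1}$ would tend to infinity.

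Now approach $y^*$ within that orthant, taking $|y_i|=t^n$ and the other vanishing coordinates of modulus $t$. The image curve is tangent to $V$. Letting $n\to\infty$ gives $\operatorname{ord}V\geq b_i/a_i-1\geq N$. Since only finitely many ratios $b_i/a_i\in\mathbb Q\cup\{\infty\}$ occur, both claims follow. ∎

**Theorem 3.3.** *For every integer $N\geq1$ there are a spherical zone $S$ and a support of revolution $\Sigma$ satisfying (H1)–(H3) such that $\dim\mathcal V=3$. The rigid fields in $\mathcal V$ are the rotations about the axis, and every other $V\in\mathcal V$ has $\operatorname{ord}V=N$.*

*Proof.* **1.** Use Mercator coordinates $\zeta=t+i\theta$ on the unit sphere, extended constantly along rays, and let $S=\{|t|<T\}$. Near the two boundary circles put
$$
F_-=|y|-1+(2+\tanh T)(t+T),\qquad F_+=|y|-1+(2-\tanh T)(t-T)+\sum_{j=2}^{N+1}c_j(t-T)^j.
$$
The solutions of $\mathcal LU=0$ are
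$$
U=a\,\partial_tf+b\,\partial_\theta f+(a\tanh t-\partial_ta)\,\vec n,
$$
where $\vec n$ points outward and $\phi=a+ib$ is holomorphic and periodic in $\theta$. On both circles, $\vec l\cdot U=\operatorname{Re}(2\phi-\phi')$. Hence $\mathcal V$ consists of the fields $\phi=\xi e^{2\zeta}+i\xi_0$, with $\xi\in\mathbb C$ and $\xi_0\in\mathbb R$. The constant $i\xi_0$ is the axial rotation.

The vertical translation $\phi=1$ has $\vec l\cdot U=2$. Thus $\vec l$ is not horizontal, and (H3) holds.

**2.** The equation $\mathcal LU=B$ alone is always solvable, being a $\bar\partial$ equation. So $\mathcal Z$ is isomorphic to the space of boundary data modulo the functions $\operatorname{Re}(2\phi-\phi')$. This quotient is $\mathbb R\oplus\mathbb C$, with coordinates the coefficients of $t$ and of $e^{2\zeta}$ in the harmonic extension of the data.

Composing with an axial rotation, we may take $\xi_0=0$ in (3.1). Choose $\pi$ and $\mathcal Z$ invariant under the symmetry group $O(2)$. By equivariance, the Taylor term of $\kappa$ of degree $j$ is a real multiple of $(|\xi|^j,0)$ for even $j$, and of $(0,\xi|\xi|^{j-1})$ for odd $j$.

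Changing $c_j$ leaves the terms of lower degree unchanged. It changes the term of degree $j$ by a multiple of the class of the data equal to $(\operatorname{Re}\xi e^{2\zeta})^j$ on the upper circle and $0$ on the lower one. This class is nonzero: $\cos^j2\theta$ has a constant term for even $j$, and a $\cos2\theta$ term for odd $j$. We can therefore choose $c_2,\dots,c_{N+1}$ successively so that $|\kappa(\xi)|\approx|\xi|^{N+1}$. ∎

## 4. Rigidity of approximate isometries

**Theorem 4.1.** *Let $\alpha>0$, $\varepsilon^2\approx|\log h|^{-\alpha}$ and $m=\varepsilon^2/|\log h|$. Let $\bar u\in W^{1,2}$ be sliding, and suppose that for some $R\in W^{1,2}(\Omega,SO(3))$*
$$
\|\nabla\bar u-R\nabla f\|_{L^2}\lesssim h,\qquad\|\nabla R\|_{L^2}+\|\bar u-f\|_{W^{1,2}}\lesssim\varepsilon.
$$
*Then for every $\theta<1$ and small $h$ there is $\xi\in\mathcal V$ with $|\xi|\lesssim\varepsilon$ and*
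$$
\|\bar u-u_\xi\|_{W^{1,2}}\lesssim m^\theta,\qquad|\kappa(\xi)|\lesssim m^{2\theta}.
$$

We begin with the estimate for the Monge–Ampère equation. Below, $B_t$ denotes either the disc of radius $t$ or its upper half, and $v_i=\partial_iv$.

**Lemma 4.2.** *Let $v$ be smooth on $\bar B_1$ with $|\nabla v|\lesssim1$. In the case of a half disc, let $v=0$ on $\{x_2=0\}$. Put $\mu=\det(I+\nabla^2v)-1$. If $r$ is small and*
$$
|v|\le r^2,\qquad \int_{B_1}|\mu|+|\nabla v|(1+|\nabla^2v|)\le M\le r^2,
$$
*then $\int_{B_{1/2}}|\nabla v|^2\lesssim r^2M|\log r|$.*

*Proof.* **1.** Let $\psi=v+\frac12v_1^2$ and $\omega=v_1dx_2-v_2dx_1+v_1dv_2$. A direct calculation gives
$$
d\omega=\mu\,dx,\qquad d\psi\wedge\omega=(|\nabla v|^2+v_1^2\mu)\,dx.
$$
For $\lambda\geq r$ choose $G$ with $G(0)=0$ and $0\le G'\le1$, where $G'=1$ on $[-2\lambda^2,2\lambda^2]$ and $G'=0$ outside $[-3\lambda^2,3\lambda^2]$. Integrate $d(G(\psi)\omega)$ against a cutoff function. There is no boundary term, since $\psi=0$ on the axis. Also $v_1^2\le8\lambda^2$ wherever $G'(\psi)\ne0$. Therefore
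$$
\int_{B_{3/4}\cap\{|v_1|\le\lambda\}}|\nabla v|^2\lesssim\lambda^2M.\tag{4.1}
$$

**2.** We now confine the large values of $\nabla v$ to small regions. Let $P=x+\nabla v$ and $\phi=v+\frac12|\nabla v|^2$, so that $d\phi=\nabla v\cdot dP$. On $A=B_{3/4}\cap\{2r^2<\phi<3r^2\}$ we have $|\nabla v|\approx r$. By (4.1), $|A|\lesssim M$, and hence $\int_A|\det\nabla P|\lesssim M$.

Since $|d\phi\wedge dP_i|\lesssim r|\det\nabla P|$ on $A$, the coarea formula gives $t\in(2r^2,3r^2)$ with
$$
\int_{B_{3/4}\cap\{\phi=t\}}|dP|\lesssim M/r\le r.
$$
We take $t$ to be a regular value of $\phi$ and of its restriction to the axis. On this level set $|x-P|\lesssim r$, so each of its components has diameter $O(r)$. Those meeting $B_{1/2}$ are thus closed curves or arcs with both ends on the axis. Consider the maximal regions $\mathcal D$ which they enclose. These are disjoint and have diameter $O(r)$.

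The function $\phi-t$ has one sign along the outer side of each such curve. Following segments, we see that it has one sign on all of $B_{1/2}\setminus\bigcup\bar{\mathcal D}$. For a closed curve, Stokes' theorem gives
$$
|\mathcal D|\le\int_{\mathcal D}|\mu|+\Big(\int_{\partial\mathcal D}|dP|\Big)^2.
$$
The remaining regions lie within $O(r)$ of the axis. So $\bigcup\mathcal D$ has area $O(r)$. The set $\{\phi>t\}$ has area at most $M/r\le r$. The sign in question is therefore negative, and $|\nabla v|\le3r$ on $B_{1/2}\setminus\bigcup\mathcal D$.

**3.** Fix $\mathcal D$ and $x^0\in\bar{\mathcal D}$, with $x^0$ on the axis if $\mathcal D$ is bounded by an arc. For $\lambda\geq r$ put
$$
P^\pm=\nabla v+(x-x^0)\pm\frac\lambda r(x-x^0)^\perp,\qquad\det\nabla P^\pm=1+\mu+\frac{\lambda^2}{r^2}.
$$
On the level curve $|P^\pm|\le C\lambda$, and on the axis $|P_1^\pm|\le Cr$. The set $E=\{q:|q|>C\lambda,\ |q_1|>Cr\}$ has only unbounded components, so the degree of $P^\pm$ vanishes on it. The area formula gives
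$$
|\mathcal D\cap\{P^\pm\in E\}|\le\frac{r^2}{\lambda^2}\int_{\mathcal D}|\mu|.
$$
If $|\nabla v|>C'\lambda$ and $|v_1|>C'r$, with $C'$ large, then one of $P^\pm$ lies in $E$. By Step 2, such points of $B_{1/2}$ have measure at most $2r^2M/\lambda^2$. Sum over dyadic $\lambda$ between $r$ and $1$, and use (4.1) where $|v_1|\le C'r$. ∎

*Proof of Theorem 4.1.* **1.** Project $R\nabla f$ onto gradients and extend to the plane. This gives a compactly supported $u_0$ with
$$
\|u_0-\bar u\|_{W^{1,2}(\Omega)}+\|g_{u_0}-g\|_{L^1(\Omega)}\lesssim h,\qquad\|u_0-f\|_{W^{2,2}(\mathbb R^2)}\lesssim\varepsilon,
$$
where $f$ has been extended smoothly. Averaging with respect to $d\rho/\rho$, we find $\rho\in[h^{1/5},h^{1/6}]$ with
$$
\int\min\big(\rho\langle\zeta\rangle,(\rho\langle\zeta\rangle)^{-1}\big)^{1/2}\langle\zeta\rangle^4|\hat u_0(\zeta)|^2\,d\zeta\lesssim m.
$$
Note that $\rho$ is smaller than every power of $m$.

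Let $\tilde u=\varphi_\rho*u_0$, where the mollifier has vanishing moments of orders one and two. Plancherel's theorem and the Cauchy–Schwarz inequality give
$$
\rho^{1/4}\|\tilde u\|_{H^{9/4}}+\rho\|\nabla^3\tilde u\|_{L^2}+\rho\|\nabla^2\tilde u\|_\infty+\sum_{j=0}^1\rho^{j-2}\|\nabla^j(u_0-\tilde u)\|_{L^2}\lesssim\sqrt m.\tag{4.2}
$$
Let $\mathcal N$ be the layer of width $3\rho$ along $\partial\Omega$. By the fractional Hardy inequality, $\int_{\mathcal N}|\nabla^2\tilde u|^2\lesssim m$.

**2.** Cover $\Omega\setminus\mathcal N$ by discs of radius $\rho$ whose doubles $B$ have bounded overlap. By (4.2) and Poincaré's inequality, there are quadratic polynomials $P_B$ such that
$$
m_B:=\rho^{-2}\int_B|\nabla(u_0-P_B)|^2,\qquad n_B:=\rho|\nabla^2P_B|
$$
satisfy $\sum m_B\lesssim m$, $n_B\lesssim\sqrt m$ and $\sum n_B^2\lesssim1$.

Expand the commutator $g_{\tilde u}-\varphi_\rho*g_{u_0}$ in $P_B$ and $u_0-P_B$. The term quadratic in $P_B$ vanishes, by the moment conditions. The mixed term depends on $P_B$ only through $\nabla^2P_B$. Its $\operatorname{cc}$ vanishes by (2.1), since $\nabla^2P_B$ is constant. Finally, $\varphi_\rho*g_{u_0}-g=O(\rho)$ in $C^2$. Thus $e=g_{\tilde u}-g$ satisfies, on each disc,
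$$
|\nabla^je|\lesssim\rho+\rho^{-j}(m_B+n_B\sqrt{m_B})\quad(j=0,1),\qquad|\operatorname{cc}e|\lesssim\rho+\rho^{-2}m_B.
$$
Outside $\mathcal N$ we obtain $\|e\|_\infty+\|\nabla e\|_{L^2}+\|\operatorname{cc}e\|_{L^1}\lesssim m$ and $\|e\|_{W^{1,1}}\lesssim\rho$.

On $\partial\Omega$, let $b$ be the vector from $\tilde u$ to the nearest point of $\Sigma$. Since $|b|\le|\tilde u-\bar u|$, trace inequalities and Step 1 give $\|\partial_\tau^jb\|_{L^2}\lesssim\rho^{3/2-j}\sqrt m$ for $j\le2$. Extend $b$ constantly along normals, cut it off at distance $\rho$, and add it to $\tilde u$.

The resulting smooth map $u$ is sliding, and it satisfies $\int_{\mathcal N}|\nabla^2u|^2\lesssim m$ and $\|u-\bar u\|_{W^{1,2}}\lesssim\rho$. Redefine $e=g_u-g$ and put
$$
\mu_0=|\operatorname{cc}e|+(|e|+|\nabla e|)(1+|\nabla^2u|).
$$
In $\mathcal N$ we only use $\mu_0\lesssim1+|\nabla^2u|^2$, which follows from (2.1). Altogether,
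$$
\|u-f\|_{W^{2,2}}\lesssim\varepsilon,\qquad\|e\|_\infty\lesssim\sqrt m,\qquad\|e\|_{W^{1,1}}\lesssim\sqrt\rho,\qquad\int_\Omega\mu_0\lesssim m.\tag{4.3}
$$

**3.** Put $\xi=\pi(u-f)$, $U=u-u_\xi$ and $\kappa=\kappa(\xi)$. Define
$$
X=m+\|U\|_{W^{1,2}},\qquad\bar X=X^{1/p}.
$$
Since $\nabla U$ is bounded, $\|U\|_\infty+\|\nabla U\|_{L^{2p}}\lesssim\bar X$. We claim that
$$
|\kappa|+\|U\|_\flat\lesssim\bar X^2.\tag{4.4}
$$
By Lemma 2.2 with $B=e$, the only term left to estimate is
$$
\int_{\partial\Omega}|\partial_\tau U|^2=-\int_{\partial\Omega}U\cdot d(\partial_\tau U).
$$

Let $\mu_1=\mu_0+|\kappa|(1+|\nabla^2u|)$. The Gauss equation gives
$$
|\det\Pi_u-\det\Pi_{u_\xi}|\lesssim\mu_1.\tag{4.5}
$$
The tangential part of $\nabla^2u$ is $O(1+|\nabla e|)$. Hence all the minors $d(\partial_iU^a)\wedge d(\partial_jU^b)$ are $O(\mu_1+1+|\nabla^2U|)$.

Extend $\tau$ smoothly to $\Omega$. Extend $\nabla F(u)$ from a collar of the boundary to a field $\vec l_u$ transversal to $S$. Let $\vartheta$ be a smooth function of $\nabla U$ which vanishes for $|\nabla U|\le c$ and equals $1$ for $|\nabla U|\geq2c$. For small $c$ we can write
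$$
U=\vartheta U+\lambda_0\vec l_u+\lambda_1\partial_1u+\lambda_2\partial_2u,
$$
with $|\lambda_i|\lesssim|U|$ and $|\nabla\lambda_i|\lesssim|\nabla U|+|U|(1+|\nabla^2u|)$. We estimate the three kinds of terms separately.

- Differentiating $F(u)=F(u_\xi)=0$ twice gives $\vec l_u\cdot\partial_\tau^2U=O(|U|+|\nabla U|)$ on $\partial\Omega$. There $\|U\|_{L^2}^2\lesssim\bar X\|U\|_\flat$ and $\|\nabla U\|_{L^2}^2\lesssim X$. So $\lambda_0$ contributes $O(\bar X\|U\|_\flat^{1/2})$.

- We have $\partial_iu\cdot d\partial_jU=\gamma_{ij}+O(|\nabla U|)$, where $\gamma_{ij}=\partial_iu\cdot d\partial_ju-\partial_iu_\xi\cdot d\partial_ju_\xi$. These forms satisfy $|\gamma_{ij}|\lesssim|\nabla e|+|\kappa|$ and $|d\gamma_{ij}|\lesssim|\operatorname{cc}e|+|\kappa|$. The remainder is treated as above. By Stokes' theorem, the forms contribute $O(\bar X(m+|\kappa|)+\sqrt\rho)$.

- The set $E=\{|\nabla U|>c\}$ has measure smaller than every power of $\varepsilon$, by Sobolev's inequality. By Stokes' theorem and the bound on the minors, $\vartheta U$ contributes $O(\bar X(m+|\kappa|)+|E|^{1/2})$.

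Lemma 2.2 now gives $|\kappa|+\|U\|_\flat\lesssim\bar X^2+\bar X\|U\|_\flat^{1/2}+\bar X|\kappa|$, which proves (4.4).

**4.** Interpolation between $L^1$ and $W^{2,1}$ yields $\|U\|_{W^{1,1}}\lesssim\sqrt\varepsilon\bar X$. The field $U'=(\nabla u_\xi)^TU$ satisfies $|\operatorname{sym}\nabla U'|\lesssim|U|+|\nabla U|^2+|e|+|\kappa|$, and $\|\nabla U\|_{L^4}^2\lesssim\varepsilon X$. By Korn's inequality,
$$
\|U\|_{L^2}+\|U'\|_{W^{1,2}}\lesssim\sqrt\varepsilon\bar X.\tag{4.6}
$$

Cover $\bar\Omega$ by a fixed number of discs and half discs in isothermal coordinates of $\Pi_{u_\xi}$. In the interior charts, let $F$ stand for a linear function whose gradient is transversal to the surface. In each chart $(\nabla F(u_\xi)\cdot\vec n_{u_\xi})\Pi_{u_\xi}=\lambda I$ with $|\lambda|\approx1$.

Put $v=(F(u)-F(u_\xi))/\lambda$. Then $v=0$ on $\partial\Omega$, and the Gauss formulas give
$$
\lambda(I+\nabla^2v)=(\nabla F(u)\cdot\vec n_u)\Pi_u+O(|U|+|\nabla U|+|e|+|\nabla e|+|\kappa|).
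$$
Take determinants and use (4.5). It follows that Lemma 4.2 applies, with $M\approx m+\sqrt\varepsilon\bar X$ and $r^2\approx\bar X$. Since $|\nabla U|\lesssim|\nabla v|+|\nabla U'|+|U|$, the lemma and (4.6) yield
$$
X^2\lesssim(m+\sqrt\varepsilon\bar X)\,\bar X\,|\log m|.
$$
Here $\bar X\le Xm^{1/p-1}$, and $\varepsilon$ is comparable to a positive power of $m$. For $p$ near $1$ the second term is absorbed, and $X\lesssim m^{1/p}|\log m|$. Together with (4.4), this proves the theorem. ∎

## 5. Matching short maps to singular isometries

In this section we work in a fixed small disc of $\Omega$, in conformal coordinates for $g$. We fix a large integer $J$, determined in Step 1 of Proposition 5.4. The *defect* of a map $u$ is $D=g-g_u$, and we write $\delta=\operatorname{tr}_gD$.

**Definition 5.1.** A Lipschitz map $u$ is *$\Theta$-short*, with open defect set $G$, if $D=0$ almost everywhere outside $G$, while in $G$ the map is smooth and $D\geq\Theta^{-1}\delta g>0$. Let $\ell(x)$ be the supremum of the radii $t$ such that $B_t(x)\subset G$ and
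$$
t^2\le\delta,\qquad|\nabla^jD|\le\delta t^{-j},\qquad|\nabla^{j+1}u|\le\sqrt\delta\,t^{-j}\quad\text{on }B_t(x),\quad1\le j\le J.
$$
The *weight* of $u$ is $\mathcal W(u)=\int_G\delta\ell^{-2}$.

The function $\ell$ is $1$-Lipschitz, and $\delta$ is comparable to $\delta(x)$ on $B_{\ell(x)/2}(x)$. Hence $|G|+\sup\delta\lesssim\mathcal W(u)$, and $\delta\to0$ at $\partial G$ when the weight is finite.

We estimate weights as follows. Suppose that on $B_t(x)$ the map is smooth and $G=\{D\neq0\}$. Suppose also that, for some $k\geq1$,
$$
|\nabla^jD|\lesssim k^2t^{2-j}\quad(0\le j\le J),\qquad|\nabla^{j+1}u|\lesssim kt^{1-j}\quad(1\le j\le J).\tag{5.1}
$$
Then $\delta\ell^{-2}\lesssim k^2$ at $x$. Indeed, $\delta\geq0$ implies $|\nabla\delta|\lesssim k\sqrt\delta$ on $B_{t/2}(x)$, and similarly for $\nabla D$. So the radius $c\sqrt{\delta(x)}/k$ is admissible.

**Theorem 5.2.** *For every $\Theta$ there is $C$ with the following property. If $u$ is $\Theta$-short and $\mathcal W(u)\le1/C$, then there is $Y$, vanishing outside $G$, such that $g_{u+Y}=g$ almost everywhere and*
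$$
\|\nabla Y\|_\infty^2\le C\,\mathcal W(u),\qquad\int|\nabla^2Y|^p\le\frac{C\,\mathcal W(u)}{2-p}\quad\text{for all }1<p<2.
$$

We first show that a defect which is very small compared with the bending can be concentrated on a thin grid.

**Lemma 5.3.** *Let $u$ be $\Theta$-short, and let $G$ be tiled by squares $Q$ of side $s=s_Q$, with $3Q\subset G$. Suppose that, for numbers $a=a_Q\le1$,*
$$
s^2\le\delta,\qquad|\nabla^jD|\le\delta s^{-j},\qquad|\nabla^{j+1}u|\le as^{-j}\quad\text{on }3Q,\quad1\le j\le J.
$$
*Assume that $s$ and $a$ are comparable on adjacent squares, and that the numbers $\sigma=\sigma_Q=(\max_Q\delta/a^2)^{1/100}$ are small and at most $1/\Theta$.*

*Then $u$ can be changed in compact subsets of the squares to a $C\Theta$-short map $u'$, smooth in $G$, with*
$$
|\nabla^2u'|\lesssim a/s\ \text{ on }Q,\qquad\mathcal W(u')\lesssim\sum_Q\sigma_Qa_Q^2.
$$
*If $|\nabla^2u|\geq\sigma a/s$ on $Q$, then $u'$ is isometric on at least half of $Q$.*

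*Proof.* **1.** Cut $Q$ into squares of side $\approx\sigma^2s$. We leave unchanged those containing a point where $|\nabla^2u|<\sigma a/s$. On them (5.1) holds with $k=\sigma a/s$ and radius $\sigma^{49}s$, so their total weight is $O(\sigma^2a^2)$.

On each remaining square, the larger principal curvature is comparable to a constant $k$ with $\sigma a/s\lesssim k\lesssim a/s$. Cut it further into squares $q$ of side $t\approx\sigma^{40}a/k$. For one such $q$, let $k$ be that curvature at the centre, and put $\theta=kt$.

The Gauss curvature of $u$ is $O(\delta/s^2)=O(\sigma^{98}k^2)$. In suitable normal coordinates scaled by $t$, and after a rigid motion, we therefore have
$$
u=t(x+\theta^2W,\ \theta Z),\qquad Z=\tfrac12x_2^2+O(\sigma^{38}),\qquad D=\theta^2\big(D_0+O(\sigma^{38})\big).
$$
Here $D_0$ is constant, with trace $d_0\approx\sigma^{20}$. Errors are measured in $C^{J+1}$ for maps and in $C^J$ for metrics.

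**2.** There is a smooth exact isometry $u_*=t(x+\theta^2W_*,\theta Z_*)$ on $q$ with $Z_*=\frac12x_2^2+O(\sigma^{38})$.

To find it, use Fermi coordinates $(y_1,y_2)$ along the geodesic $x_2=0$, and seek its third component as $z=t\theta\hat z(y_1/\theta,y_2/t)$. On a fixed disc, the Darboux equation
$$
\det\nabla_g^2z=K\det g\,(1-|\nabla z|_g^2)
$$
becomes an $O(\theta)$ perturbation of $\det\nabla^2\hat z=K(0)$. Since $K(0)>0$, the implicit function theorem for the Dirichlet problem gives a solution $\hat z=\frac12(K(0)\hat y_1^2+\hat y_2^2)+O(\theta)$. On $q$ we have $|\hat y_1|\lesssim1/k\lesssim\sigma^{49}$, so $Z_*$ has the stated form. The metric $g-dz^2$ is flat, and its developing map supplies the other two components.

Now compare the metrics of $u$ and $u_*$. Second derivatives of a planar field are combinations of first derivatives of its symmetric gradient. Hence, after a horizontal rigid motion,
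$$
W=W_*-\tfrac12D_0x+O(\sigma^{38}).\tag{5.2}
$$

**3.** Write $D_0=d_0(d\xi_1^2+d\xi_2^2)$ with linear functions satisfying $\partial_1\xi_1=\partial_1\xi_2$. Then $d\xi_i^2+dx_2^2\gtrsim\Theta^{-1}I$ for each $i$.

Let $\psi\geq0$ have period $\sigma^5$ and mean $1$. We take it supported within $\sigma^6$ of $\sigma^5\mathbb Z$, at least $1$ within $\sigma^6/2$ of that set, and with $|\psi^{(j)}|\lesssim\sigma^{-1-6j}$. Let $\Psi=O(\sigma^5)$ be a primitive of $\psi-1$.

The lines $\xi_i\in\sigma^5\mathbb Z$ cut $q$ into tiles of diameter at most $\sigma^4$. Take a cutoff function, freeze its value on each tile, and mollify in $\xi$ at scale $\sigma^6/2$. This gives $\zeta\in[0,1]$ which vanishes within $\sigma$ of $\partial q$ and equals $1$ beyond distance $2\sigma$. It satisfies $|\nabla\zeta|\lesssim\sigma^{-3}$, and $\nabla\zeta=0$ unless some $\psi(\xi_i)\geq1$. Put
$$
W_1=-\tfrac12D_0x-\tfrac12d_0\zeta\sum_i\Psi(\xi_i)\nabla\xi_i,\qquad Z_1=d_0\zeta\sum_i\psi(\xi_i),
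$$
$$
u'=u_*+t\theta^2(W_1,0)+t\theta Z_1\vec n_{u_*}.
$$

Let $\chi=1-\zeta+\zeta\sum_i\psi(\xi_i)$. Then $|\nabla W_1|\lesssim d_0\chi$ and $|\nabla Z_1|^2\lesssim Z_1\|\nabla^2Z_1\|_\infty\lesssim\sigma^7d_0\chi$. It follows that
$$
\theta^{-2}D'=(1-\zeta)D_0+d_0\zeta\sum_i\psi(\xi_i)(d\xi_i^2+2dx_2^2)+O(\sigma^2d_0\chi).
$$
Thus $u'$ is $C\Theta$-short. It is exactly isometric where $\chi=0$, that is, on all but a fraction $O(\sigma)$ of $q$.

By (5.2), we can interpolate from $u'$ to $u$ between distances $\sigma$ and $\sigma/2$ from $\partial q$. This changes the defect by $O(\theta^2\sigma^{37})$, which is negligible against $\theta^2d_0/\Theta$.

The bounds (5.1) hold on $q$ with this $k$ and radius $\sigma^6t$. So the modified squares in $Q$ have total weight $O(\sigma a^2)$. All radii used in (5.1) are $O(\sigma^{45}s)$, whereas the unchanged margins have width $\gtrsim\sigma^{41}s$. The modifications in different squares therefore do not affect each other's estimates. ∎

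In the next proposition $w>0$ is a small constant and $\Lambda=|\log w|$. We write $\lessapprox$ for an inequality up to a fixed power of $\Lambda$.

**Proposition 5.4.** *There is $C_0\geq1$ such that the following holds for all small $w$, with $\Theta=\Lambda^{C_0}$. Every $\Theta$-short map $u$ of sufficiently small weight can be changed in $G$ to a $\Theta$-short map $u'$, with defect set $G'\subset G$, such that*
$$
\mathcal W(u')\le\tfrac12\mathcal W(u)+C_w|G|,\qquad|G'|\le(1-c_w)|G|,
$$
$$
|\nabla(u'-u)|\le C_w\sqrt\delta,\qquad\int|\nabla^2(u'-u)|^p\le\frac{C_w\mathcal W(u)}{2-p}\quad(1<p<2).
$$

*Proof.* We use a tolerance $\omega$, which is a negative power of $\Lambda$, and set
$$
\eta=w^2/\omega,\qquad\eta_0=w^{200}.
$$
Both $\omega$ and $C_0$ are fixed in Step 4, whose constants do not depend on them. We may assume that $\sup\delta$ is as small as we wish in terms of $w$.

**1. An isotropic defect.** Let $\delta_1=\delta/(2\Theta)$. Cover $G$ by discs of radius $\approx\ell/(C\Theta)$ which form $n_0$ families of disjoint discs, with $n_0$ an absolute constant. On each disc, $D-\delta_1g$ is close to a constant form in the norm defined by that form. With a partition of unity we thus write it as a sum of $3n_0$ forms $A^2\xi\otimes\xi$. Here $\xi$ is a constant unit vector on each disc, $|A|\lesssim\sqrt\delta$, and $|\nabla^jA|\lessapprox\sqrt\delta\,\ell^{-j}$.

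Add these forms in turn by the corrugation
$$
v\mapsto v+\frac{\sqrt2A}\lambda\sin(\lambda\xi\cdot x)\,\vec n_v-\frac{A^2}{4\lambda}\sin(2\lambda\xi\cdot x)\,\nabla v\,g_v^{-1}\xi.
$$
At the $n$th step take $\lambda\approx L^n/\ell$, constant on each disc, where $L$ is a large power of $\Lambda$. The metric increases by $A^2\xi\otimes\xi+O(\delta/L+\delta^2)$, and the new map has $|\nabla^{j+1}v|\lesssim\sqrt\delta\lambda^j$. Each step loses one derivative, so $J=3n_0+2$ suffices. We obtain $u_1$ with
$$
|g-g_{u_1}-\delta_1g|\le\omega\delta_1,\qquad|\nabla^2u_1|\lessapprox\frac{\sqrt\delta}\ell,\qquad\frac{|u_1-u|}\ell+|\nabla(u_1-u)|\lesssim\sqrt\delta.
$$

Put $\ell_1=\min(\Lambda^{-C}\ell,\eta_0\sqrt{\delta_1})$ in $G$ and $\ell_1=0$ outside. For large $C$ it is $\omega$-Lipschitz, and
$$
\ell_1|\nabla^2u_1|\le\omega\sqrt{\delta_1},\qquad\ell_1|\nabla\delta_1|\le\omega\delta_1,\qquad\mathcal W_1:=\int_G\frac{\delta_1}{\ell_1^2}\lessapprox\mathcal W(u)+\frac{|G|}{\eta_0^2}.\tag{5.3}
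$$

**2. A polyhedron.** Start with the unit equilateral lattice. Cut a triangle of side $2^{-j}$ into four whenever $\ell_1<2^{-j}$ at all its vertices. An uncut triangle has at most one cut neighbour. Move each hanging midpoint slightly towards the finer side and join it to the opposite vertex. Replacing segments by geodesics, we get a uniformly acute triangulation of $G$ with sides $\approx\ell_1$.

To an edge of length $d$ assign the length $L=(1-\eta\delta_1)d$, with $\delta_1$ evaluated at its midpoint. The chord joining the $u_1$-images of its ends has length $l$, where
$$
c^2:=\tfrac14(L^2-l^2)=\tfrac14\delta_1L^2(1+O(\omega)).
$$
Following [2], we map the Euclidean triangle with the assigned sides isometrically above the triangle of chords. Let $O$ be its circumcentre and $R$ its circumradius. Send $O$ to the point $\hat O$ above the chord triangle at distance $R$ from its three vertices. The height of $\hat O$ is $\sqrt{\delta_1}R(1+O(\omega))$.

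For a side $VV'$ with midpoint $M$, consider the circle of radius $c$ in the plane bisecting the chord, centred on the chord. Send $M$ to the point $\hat M$ of this circle in the direction bisecting the normals of the two adjacent chord triangles. The tangents from $\hat O$ to the circle have length $|MO|$. Let the lower one meet the tangent at $\hat M$ in the point $\hat Y$. Then
$$
|\hat M\hat Y|+|\hat Y\hat O|=|MO|,\qquad\frac{|\hat M\hat Y|}{|MO|}=\frac L{R+L/2}+O(\omega).
$$
This ratio is bounded away from $0$ and $1$, by acuteness. Choose $Y\in MO$ with $|MY|=|\hat M\hat Y|$. By Pythagoras' theorem, the triangles $VMY$ and $VYO$ are congruent to their images, and likewise for $V'$.

Transfer these subdivisions to $G$ by affine maps in normal coordinates, using geodesic midpoints for the points $M$. We obtain a nondegenerate geodesic triangulation with sides $\approx\ell_1$, and a polyhedron with the same combinatorics. On each face, let $u_0$ be the map onto the corresponding face which is affine in normal coordinates. Since $\omega\eta=w^2$ and $\ell_1^2\le\eta_0^2\delta_1$,
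$$
|\nabla(u_0-u_1)|\lesssim\sqrt{\delta_1},\qquad g-g_{u_0}=2\eta\delta_1g+O(w^2\delta_1).\tag{5.4}
$$
The total angle of the polyhedron is exactly $2\pi$ at the vertices $M,Y,O$. At a vertex $V$ it is $2\pi+O(w^2\delta_1)$, and the edge $VY$ has a fold angle $\approx\sqrt{\delta_1}$.

**3. Cones.** Cover the edges by geodesic discs $B_i$, $i\geq1$, with centres $V_i$ on the edges and radii $R_i\approx\ell_1$. Take one disc around each vertex and a chain of smaller ones along each edge. We arrange that $B_i$ meets only the edges through $V_i$, and that only consecutive discs overlap, in small lenses. All these properties hold with margins $\approx\ell_1$. We regard every $V_i$ as a vertex, dividing the edges of the polyhedron proportionally. Put
$$
q_i=\tfrac12\big(R_i^2-\operatorname{dist}(\cdot,V_i)^2\big),\qquad q_0=0.
$$
In each lens, the point of the edge where $q_i=q_j$ is called a *junction*.

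Until Step 5 we use local normal coordinates, with $\ell_1$ as the unit of length, and freeze $\delta_1$. We rotate $\mathbb R^3$ so that $\nabla u_1$ is the standard inclusion up to $O(\sqrt{\delta_1})$. Let $r$ and $d$ be the distances to the vertices and to the edges, and let $\varrho^2$ be $w^2$ plus the squared distance to the junctions. For a field $E=(E',E_3)$ we write $E=O_*(\lambda)$ if
$$
\delta_1^{-1}|\nabla^nE'|+\delta_1^{-1/2}|\nabla^nE_3|\lesssim\lambda\varrho^{-n},\qquad0\le n\le J+1.
$$

Let $P_0$ be smooth and convex with $P_0(s)=|s|$ for $|s|\geq1$. Let $P_1\neq0$ be a bump supported in $(-1,1)$, and put $P_\beta=P_0+\beta P_1$. The quadratic polynomial $\int_{-1}^1(P_\beta'^2-1)$ is negative at $\beta=0$, so it has a simple root $\beta_0$.

Consider the tangent cone of the polyhedron at $V_i$. Near an edge it is a graph $X_3=b|X_2|$, $X_1>0$, with $|b|\lesssim\sqrt{\delta_1}$. Replace this graph by
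$$
X_3=b\,t\,P_\beta(X_2/t),\qquad t=wX_1/d_e,
$$
where $d_e\approx1$ is the distance to the junction. The total angle changes by
$$
\frac{b^2w}{d_e}\Big(\frac12\int_{-1}^1(P_\beta'^2-1)+O(w^2+\delta_1)\Big).
$$
Choose $\beta$ to make this zero, except on one edge $VY$ at each vertex $V$, where we use it to correct the total angle to $2\pi$. In all cases $\beta=\beta_0+O(w)$.

The rounded cone has an isometric parametrization $c_i$ by the tangent plane at $V_i$, which we align with one of the edges. In normal coordinates at $V_i$, put
$$
u_i(x)=c_i\big((1-\eta_0\delta_1|x|)x\big).
$$
Since $g=I+O(\eta_0^2\delta_1|x|^2)$, the defect $D_i$ of $u_i$ has both eigenvalues $\approx\eta_0\delta_1r$, and $|\nabla^nD_i|\lesssim\eta_0\delta_1r^{1-n}$. Also $|\nabla^{n+1}u_i|\lesssim\sqrt{\delta_1}s_0^{-n}$, where $s_0=wr+d$.

We claim that, outside the rounded ridges and also within distance $Cw$ of a junction,
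$$
u_j-u_i=-\eta\delta_1(\nabla q_j-\nabla q_i,0)+O_*(w^2),\tag{5.5}
$$
where the index $0$ is allowed outside the ridges. There the claim follows from (5.4), because corresponding angles in the domain and on the cones differ by $O(w^2\delta_1)$.

Near a junction, $t=w+O(w^2)$ and $\beta=\beta_0+O(w)$ for both cones. So each graph differs from the cylinder $X_3=bwP_{\beta_0}(X_2/w)$ by $O(bw^2)$. Arclength across the ridge and distance from the apex differ from their values on the cylinder by constants plus $O(\delta_1w^2)$. Each derivative costs a factor $1/w$. Thus both maps equal the isometric parametrization of the cylinder, up to translations and $O_*(w^2)$. The translations are identified at a point outside the ridge, which proves (5.5).

**4. Gluing.** Choose a smooth positive function $\tau$ equal to $\Lambda^{-2}\varrho^{1+1/\Lambda}$ on a neighbourhood of each lens. Elsewhere take $\tau\approx\Lambda^{-2}$, with derivatives $O(\Lambda^{-2})$. Then $\tau\approx\Lambda^{-2}\varrho$ everywhere, and $\nabla^2\tau\gtrsim\Lambda^{-3}\varrho^{-1}I$ near the lenses. Define
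$$
\Phi=\tau\log\sum_{j\geq0}e^{q_j/\tau},\qquad\chi_j=e^{(q_j-\Phi)/\tau},\qquad H=-\sum_j\chi_j\log\chi_j.
$$
For $j\geq1$, the exponential is cut off outside a neighbourhood of $B_j$, where it is smaller than every power of $w$. Up to errors $O(\eta_0^2)$, differentiation gives
$$
\nabla\Phi=\sum_j\chi_j\nabla q_j+H\nabla\tau,\qquad I+\nabla^2\Phi=\chi_0I+H\nabla^2\tau+\tau\operatorname{Cov}\big(\nabla(q_j/\tau)\big),
$$
where the covariance is taken with the weights $\chi_j$.

Near the lenses all three terms are nonnegative. Away from them only one disc matters, so $H\lesssim\Lambda\chi_0+\eta_0^3$, and the term $H\nabla^2\tau$ is absorbed by $\chi_0I$. Consequently, up to $O(\eta_0^2)$,
$$
(\chi_0+H/\varrho)I\lessapprox I+\nabla^2\Phi\lessapprox(\chi_0+H/\varrho)I.\tag{5.6}
$$

Call an index *active* where $\chi_j\geq\eta_0^4$. There $q_j\geq\max_iq_i-C\varrho/\Lambda$. So the index $0$ is active only at distance $\gtrsim1$ from the edges. Two disc indices are active together only near a lens, at points where $\varrho\lesssim w$ or $d\gtrsim\varrho$. Wherever two indices are active, (5.5) therefore holds, with $r\approx1$ and $s_0\approx\varrho$.

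Truncate $\chi_j$ and $H$ smoothly to zero below the level $\eta_0^3$, and renormalize the weights. Call the results $\tilde\chi_j$ and $\tilde H$. Let $\mathsf E$ be a mollification of $\delta_1\nabla u_1$ at scale $\ell_1$, and set
$$
\hat u=\sum_j\tilde\chi_ju_j-\eta\tilde H\,\mathsf E\,\operatorname{grad}_g\tau.
$$
This map is smooth away from the vertices, and it equals $u_i$ where only $i$ is active.

Elsewhere, let $i$ have the largest weight. The $n$th derivatives of $H$ and of $\chi_j$, $j\ne i$, are $\lessapprox(H+\eta_0^3)\varrho^{-n}$ for $n\geq0$. By (5.5),
$$
\hat u=u_i-\eta\delta_1\big(\nabla(\Phi-q_i),0\big)+O_*\big(\Lambda^C(w^2H+\eta_0^3)\big).
$$
Its defect is therefore
$$
\hat D=D_i+2\eta\delta_1\nabla^2(\Phi-q_i)+O\big(\Lambda^C\delta_1(w^2H/\varrho+\eta_0^2)\big),
$$
with the corresponding bounds on derivatives. For $i\geq1$ we have $\nabla^2(\Phi-q_i)=I+\nabla^2\Phi$. For $i=0$ the missing multiple of $I$ is supplied by (5.4).

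Since $w^2=\omega\eta$, we can fix $\omega$ so that (5.6) and the lower bound on $D_i$ absorb the errors. Up to powers of $\Lambda$, both eigenvalues of $\hat D$ are then comparable to
$$
\delta_1(\eta_0r+\eta\tilde\chi_0+\eta\tilde H/\varrho).
$$
So $\hat u$ is $\Lambda^{C_0-1}$-short for a fixed $C_0$, with defect set $G\setminus\{V_i\}$, and
$$
|\nabla^j\hat D|\lessapprox\frac{\hat\delta}{s_0^j},\qquad|\nabla^{j+1}\hat u|\lessapprox\frac{\sqrt{\delta_1}}{s_0^j},\qquad\frac{\hat\delta}{\delta_1}\lessapprox\eta_0r+w\,\mathbf 1_{\{s_0\geq c\varrho\}}.\tag{5.7}
$$

**5. The new weight.** Tile $G\setminus\{V_i\}$ by dyadic squares of side $\approx\Lambda^{-C}\ell_1s_0$. By (5.7), Lemma 5.3 applies to $\hat u$ with $a\approx\sqrt{\delta_1}$, and it gives a $\Theta$-short map $u'$. Up to a power of $\Lambda$, one triangle contributes to the weight at most
$$
\delta_1\int\Big(\frac{(\eta_0r)^{1/100}}{(wr+d)^2}+\frac{w^{1/100}}{\varrho^2}\Big)\lessapprox\delta_1\big(w+w^{1/100}\big).
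$$
The sum of $\delta_1$ over the triangles is $\approx\mathcal W_1$. By (5.3), the asserted weight bound holds for small $w$.

Each original triangle contains a ridge with $|b|\approx\sqrt{\delta_1}$. On a part of it of relative area $\gtrsim w$, the last assertion of Lemma 5.3 applies. This gives the bound on $|G'|$.

Finally, in the original units, $|\nabla^2u'|\le C_w\sqrt{\delta_1}/(\ell_1r)$. The integral of its $p$th power over a triangle is at most
$$
C_w\frac{\delta_1^{p/2}\ell_1^{2-p}}{2-p}\le\frac{C_w\delta_1}{2-p}.
$$
Also $\int_G|\nabla^2u|^p\le\mathcal W(u)$ and $\mathcal W_1\le C_w\mathcal W(u)$. By construction, $|u'-u|/\ell+|\nabla(u'-u)|\le C_w\sqrt\delta$, which tends to zero at $\partial G$. Hence the extension of $u'-u$ by zero lies in $W^{2,p}$ and satisfies the stated bounds. ∎

*Proof of Theorem 5.2.* Fix $w$ so small that $\Lambda^{C_0}$ exceeds the given $\Theta$, and iterate Proposition 5.4. The quantity $\mathcal W+(2C_w/c_w)|G|$ decreases geometrically. So the increments are summable in $W^{1,\infty}$ and in $W^{2,p}$ with the required bounds, and the defects tend to zero uniformly. ∎

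## 6. The $\Gamma$-limit result

Let $S^h=\{x+t\vec n(x):x\in S,\ |t|<h/2\}$ and
$$
E^h(u^h)=\frac1h\int_{S^h}W(\nabla u^h).
$$
We assume that $W$ is frame indifferent, vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies $W\geq c\operatorname{dist}^2(\cdot,SO(3))$.

A deformation $u^h\in W^{1,2}(S^h,\mathbb R^3)$ is *admissible* if its average $\bar u^h$ across the thickness is sliding. Given an energy scaling $e^h>0$, put
$$
\varepsilon=\sqrt{e^h}/h,\qquad V^h=(\bar u^h-f)/\varepsilon.
$$
Let $\mathcal Q_3=D^2W(\mathrm{Id})$, and let $\mathcal Q_2(x,\cdot)$ be its minimum over matrices with a given tangential minor. For $V\in\mathcal V$, let $A$ be the skew-symmetric field with $\nabla V=A\nabla f$. The linear bending energy is
$$
\mathcal I(V)=\frac1{24}\int_S\mathcal Q_2(x,M_V),\qquad M_V=\big(\nabla(A\vec n)-A\nabla\vec n\big)_{tan}.
$$

**Theorem 6.1.** *Let $e^h\approx h^2|\log h|^{-\alpha}$ with $\alpha>0$. Along a sequence $h\to0$, let $u^h$ be admissible, with $E^h(u^h)\lesssim e^h$ and $V^h\to V$ in $W^{1,2}$. Then*
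$$
V\in\mathcal V,\qquad\operatorname{ord}V\geq3+\frac4\alpha,\qquad\liminf\frac{E^h(u^h)}{e^h}\geq\mathcal I(V).
$$

*Proof.* We use two facts from [14, Section 3], valid whenever $E^h(u^h)\lesssim e^h=o(h^2)$.

First, after composition with rigid motions, the scaled displacements converge along a subsequence to an infinitesimal isometry for which the liminf inequality holds. Since $V^h$ itself converges, this limit differs from $V$ by an infinitesimal rigid motion, which does not change $\mathcal I$.

Second, there are $R^h\in W^{1,2}(S,SO(3))$ with
$$
\frac1h\int_{S^h}|\nabla u^h-R^h|^2\lesssim e^h,\qquad\|\nabla R^h\|_{L^2}\lesssim\varepsilon.
$$
Averaging across the thickness shows that Theorem 4.1 applies to $\bar u^h$, with $m\approx\varepsilon^{2+2/\alpha}$. For $\frac12<\theta<1$ it gives $\xi^h\in\mathcal V$ such that
$$
\xi^h/\varepsilon\to V,\qquad|\kappa(\xi^h)|\lesssim\varepsilon^{\theta(4+4/\alpha)}.
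$$
Apply Proposition 3.2 and let $\theta\to1$. ∎

**Theorem 6.2.** *Let $e^h\lesssim h^2|\log h|^{-\alpha}$ with $\alpha>0$, and let $V\in\mathcal V$ satisfy $\operatorname{ord}V>3+4/\alpha$. Then there are admissible $u^h$ with $V^h\to V$ in $W^{1,2}$ and $E^h(u^h)/e^h\to\mathcal I(V)$.*

*Proof.* **1.** We first trade the obstruction for a defect in small discs. Put $r=\varepsilon^{1+1/\alpha+\gamma}$. If $\gamma>0$ is small, (3.1) gives $\xi=\varepsilon V+o(\varepsilon)$ with
$$
\kappa(\xi)=o(r^{4+2\gamma}),\qquad\text{while}\qquad r^2|\log h|=o(\varepsilon^2).\tag{6.1}
$$
By Lemma 2.3, there are positive affine functions $t_j$ on a closed ball around $0$ in $\mathcal Z$ with $\sum_jt_j(z)\mathcal P(M_j\delta_{x_j})=z$. For a bump $\varphi\geq0$ of integral $1$, define
$$
D_z=r^{2+2\gamma}\sum_jt_j(z)\,\varphi\Big(\frac{x-x_j}r\Big)M_j.
$$
Since $\|D_z\|_{C^{2,\gamma}}\lesssim r^\gamma$, we can solve (2.7) with $B=-D_z$. The difference $U=u-u_\xi$ satisfies $\|U\|_{C^{2,\gamma}}\lesssim r^\gamma$.

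Lemma 2.2 gives $\|U\|_\flat\lesssim r^{2+2\gamma+2/p}$. For $p$ near $1$ it then gives
$$
\kappa=\kappa(\xi)+\mathcal PD_z+O\big((r^\gamma+\varepsilon)r^{2+2\gamma+2/p}\big)=r^{4+2\gamma}(z+o(1)),
$$
uniformly in $z$. By Brouwer's theorem, $\kappa=0$ for some $z$. We have found a sliding map $u$ with $g_u=g-D_z$.

Now apply (2.4) to $U$. By (2.1), the quadratic terms contribute $o(1)\|U\|_{W^{2,2}}$, and so does the boundary datum. Hence $\|U\|_{W^{2,2}}\lesssim\|D_z\|_{W^{2,2}}\lesssim r=o(\varepsilon)$.

**2.** Near the points $x_j$, rescaled interior Schauder estimates for the Darboux equation give $|\nabla^{n+1}u|\lesssim r^{1-n}$ for $n\geq1$. Thus $u$ is $\Theta$-short with a fixed $\Theta$, and (5.1) holds with $k=1$ and $t=r$. So $\mathcal W(u)\lesssim r^2$.

Let $Y$ be given by Theorem 5.2 in each of the discs, and put $y^h=u+\varphi_h*Y$. This map is sliding. Take $p=2-1/|\log h|$, so that $h^{p-2}$ is bounded. Interpolation between $L^p$ and $L^\infty$ gives
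$$
\int|\nabla^2\varphi_h*Y|^2+\frac1{h^2}\int|\nabla(\varphi_h*Y-Y)|^2\lesssim\int|\nabla^2Y|^p\lesssim r^2|\log h|.
$$
Since $u+Y$ is isometric, (6.1) yields
$$
\|y^h-f-\varepsilon V\|_{W^{2,2}}=o(\varepsilon),\qquad\|g_{y^h}-g\|_{L^2}=o(h\varepsilon),\tag{6.2}
$$
$$
\|\nabla(y^h-f)\|_\infty+h\|\nabla^2y^h\|_\infty\to0.\tag{6.3}
$$

**3.** We finish with the usual ansatz [8, 10]. Choose a smooth field $d$ with $\mathcal Q_2(x,M_V)=\mathcal Q_3(M_V+\operatorname{sym}(d\otimes\vec n))$, and set
$$
u^h(x+t\vec n)=y^h+t\,\vec n_{y^h}+\frac\varepsilon2\Big(t^2-\frac{h^2}{12}\Big)d.
$$
Its average is $y^h$, so $u^h$ is admissible and $V^h\to V$.

By (6.3), the strain $K^h=(\nabla u^h)^T\nabla u^h-\mathrm{Id}$ tends to zero uniformly. By (6.2), $(\Pi-\Pi_{y^h})/\varepsilon\to M_V$ in $L^2$. The terms of $K^h$ which are quadratic in $t$ are $o(h\varepsilon)$ in mean square, by (6.2) and (6.3). Therefore
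$$
\frac1h\int_{S^h}\Big|\frac{K^h}{2h\varepsilon}-\frac th\big(M_V+\operatorname{sym}(d\otimes\vec n)\big)\Big|^2\to0.
$$
Frame indifference gives $W(\nabla u^h)=\frac12\mathcal Q_3(K^h/2)+o(|K^h|^2)$. Integrating in $t$, we obtain $E^h(u^h)/e^h\to\mathcal I(V)$. ∎

Combining Theorems 6.1 and 6.2 with Proposition 3.2 and Theorem 3.3 gives the main result.

**Theorem 6.3.** *Assume (H1)–(H3). Let $e^h=h^2|\log h|^{-\alpha}$, where $\alpha>0$ and $3+4/\alpha$ is not one of the finitely many values of $\operatorname{ord}$. With respect to the $W^{1,2}$ convergence of $V^h$, the energies $E^h/e^h$ on admissible deformations $\Gamma$-converge to*
$$
\mathcal I_\alpha(V)=\begin{cases}\mathcal I(V)&\text{if }V\in\mathcal V\text{ and }\operatorname{ord}V>3+4/\alpha,\\ +\infty&\text{otherwise.}\end{cases}
$$

*For every integer $N\geq4$, the shell of Theorem 3.3 changes its theory exactly at $\alpha_N=4/(N-3)$. For $\alpha>\alpha_N$ the limit is linear bending on a three dimensional space. For $\alpha<\alpha_N$ it is finite only on the rigid rotations about the axis. On this shell every $V\in\mathcal V$ has a recovery sequence at every scaling $h^\beta$ with $\beta>2$.*
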